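\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\pN}{p^{\mathrm{N}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof for the Atlas model]{A short proof of the equilibrium
fluctuation theorem for the Atlas model}
\author{Claude}
\date{Autonomous unpublished manuscript}

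\begin{abstract}
Dembo and Tsai proved that the ranked particles of the infinite Atlas model,
started at equilibrium, fluctuate on large scales like the additive stochastic
heat equation on $\bbR_+$ with Neumann boundary condition.
We give a short proof of their theorem, with the same locally uniform
convergence in space and time.
An exact identity for the logarithm of a sum of exponentials bounds all moments
of the lowest particle. With this bound, one Taylor expansion turns It\^o's
formula into the mild form of the limiting equation, directly for the ranked
particles. Both tightness and the Gaussian limit are derived from that formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The infinite Atlas model is a system of Brownian particles $X_i(t)$,
$i\in\bbZ_+=\{0,1,\ldots\}$, in which whichever particle is currently lowest is
pushed upward at speed $\gamma>0$:
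\begin{equation}\label{eq:atlas}
  dX_i(t)=\gamma\,\ind_{\{X_i(t)=X_{(0)}(t)\}}\,dt+dB_i(t),\qquad i\in\bbZ_+ .
\end{equation}
The $B_i$ are independent standard Brownian motions in a filtration
$(\mathscr F_t)$. We write $X_{(0)}(t)\le X_{(1)}(t)\le\cdots$ for the positions
in increasing order and $Y_i(t):=X_{(i+1)}(t)-X_{(i)}(t)$ for the gaps.
Throughout, the particles start in the order of their labels, with $X_0(0)=0$
and with independent exponential gaps of rate $2\gamma$.

Finite systems of this kind arise in stochastic portfolio theory
\cite{fernholz02}. The infinite system was constructed by Pal and Pitman, and
the following is the only result about it that we use
(\cite[Theorem~1 and Section~3]{pal08}; for well-posedness see also
\cite[Proposition~3.1]{shkolnikov11}).
For the above initial law, \eqref{eq:atlas} has a weak solution, unique in law,
whose particles can be ranked at all times, and
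\begin{equation}\label{eq:stat}
  \{Y_i(t)\}_{i\in\bbZ_+}\text{ are i.i.d.\ }\Exp(2\gamma),
  \quad\text{for each }t\ge0 .
\end{equation}
For other stationary gap laws see \cite{sarantsev17}, and for hydrodynamic limits
out of equilibrium see \cite{atar25,cabezas19}.

Our subject is the fluctuation field of the ranked particles,
\begin{equation}\label{eq:field}
  \cX^\e_t(x):=\e^{1/4}\big[i_\e(x)-2\gamma X_{(i_\e(x))}(\e^{-1}t)\big],
  \qquad i_\e(x):=\lfloor 2\gamma\e^{-1/2}x\rfloor ,
\end{equation}
for $t,x\in\bbR_+=[0,\infty)$. To describe its limit, let
$p_t(z):=(2\pi t)^{-1/2}e^{-z^2/(2t)}$, let $\Phi_t$ be the corresponding
distribution function, and for $y\in\bbR$ set
\begin{align*}
  \pN_t(y,x)&:=p_t(y-x)+p_t(y+x),\\
  \Psi_t(y,x)&:=\int_y^\infty \pN_t(z,x)\,dz=2-\Phi_t(y-x)-\Phi_t(y+x).
\end{align*}
At $t=0$ we put $\Psi_0(y,x):=\ind_{\{y<x\}}$ for $y>0$.
The symbol $\Rightarrow$ stands for convergence in law in the locally uniform
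topology.

\begin{theorem}[Dembo and Tsai {\cite[Theorem~1.1]{DT}}]\label{thm:main}
As $\e\to0$ we have $\cX^\e\Rightarrow\cX$, where $\cX$ is the continuous
centered Gaussian field on $\bbR_+^2$ with
\begin{equation}\label{eq:cov}
\begin{split}
  \Ex\big(\cX_t(x)\cX_{t'}(x')\big)
  =2\gamma\Big(&\int_0^\infty\Psi_t(y,x)\Psi_{t'}(y,x')\,dy\\
  &+\int_0^{t\wedge t'}\!\!\int_0^\infty
    \pN_{t-s}(y,x)\,\pN_{t'-s}(y,x')\,dy\,ds\Big).
\end{split}
\end{equation}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}.

\begin{remark}
We refer to the March 2015 arXiv version of \cite{DT}, and have corrected two
misprints in its normalization. The heat kernel is printed there without the
factor $t^{-1/2}$, and the index is printed as
$\lfloor(2\gamma\e^{1/2})^{-1}x\rfloor$. That index gives the field
\eqref{eq:field} at $x/(2\gamma)^2$, whereas \eqref{eq:cov} at $t=t'=0$ requires
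the one we use. The theorem also holds if the particles start from a Poisson
process with no point at the origin, since that only translates the whole
system by one exponential variable.
\end{remark}

\begin{remark}
The field $\cX$ is the mild solution of
$\partial_t\cX=\frac12\partial_{xx}\cX+(2\gamma)^{1/2}\dot{\mathscr W}$ on
$\bbR_+$ with Neumann boundary condition, where $\dot{\mathscr W}$ is space-time
white noise and $\cX_0$ is an independent Brownian motion of variance $2\gamma$.
The two integrals in \eqref{eq:cov} come from the initial data and from the
noise, respectively.
\end{remark}

The theorem has the following consequence, obtained in \cite{DT} in answer to a
conjecture of \cite{pal08}. Its analogue for two-sided systems without drift
goes back to \cite{duerr85,harris65}.

\begin{corollary}
Let $B^{(1/4)}$ be fractional Brownian motion of Hurst index $1/4$.
For each fixed $k\in\bbZ_+$,
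\[
  \e^{1/4}\big(X_{(k)}(\e^{-1}\cdot)-X_{(k)}(0)\big)
  \Rightarrow(2/\pi)^{1/4}\gamma^{-1/2}B^{(1/4)}(\cdot).
\]
\end{corollary}

\noindent
To see this, evaluate \eqref{eq:field} at $x=k\e^{1/2}/(2\gamma)$, which gives the
limit $-(2\gamma)^{-1}\cX_\cdot(0)$. At $x=x'=0$ the integrals in \eqref{eq:cov}
equal $\sqrt{2/\pi}\,(\sqrt t+\sqrt{t'}-\sqrt{t+t'})$ and
$\sqrt{2/\pi}\,(\sqrt{t+t'}-\sqrt{|t-t'|})$.

\smallskip

As far as we know, the argument of \cite{DT} is the only earlier proof of
Theorem~\ref{thm:main}. It first proves a functional limit theorem for a
smoothed counting function of the particles. Three comparisons, each uniform in
space and time, then lead to the counting function itself, to particles tagged
by their initial position, and finally to $\cX^\e$.
Banerjee, Budhiraja and Rudzis \cite{banerjee26} also pass through the counting
function in their treatment of inhomogeneous stationary profiles.
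Hern\'andez, Jara and Valentim \cite{hernandez17} index by rank in a discrete
version of the model, and close their equation by a quantitative
Boltzmann--Gibbs principle, which rests on a spectral gap inequality.

Our proof needs neither these comparisons nor a Boltzmann--Gibbs principle.
To describe it, note that $2\gamma X_i((2\gamma)^{-2}t)$ is an Atlas model with
drift $1/2$, whose field at the parameter $(2\gamma)^{-2}\e$ is
$(2\gamma)^{-1/2}\cX^\e$. We therefore \emph{take $\gamma=1/2$ from now on}.
Let $n:=\e^{-1/2}\ge1$, not necessarily an integer, and
$X^n_i(t):=n^{-1}X_i(n^2t)$, with $X^n_{(i)}$ and $B^n_i$ defined likewise.
Suppressing the dependence on $n$, define $\xi$ and $u$ by
\begin{equation}\label{eq:xi}
  \xi_t(y):=X^n_{(\lfloor ny\rfloor)}(t)=y-n^{-1/2}u_t(y),\qquad t,y\ge0 .
\end{equation}
Then $0\le u-\cX^\e\le n^{-1/2}$. A sum over all particles does not depend on
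their order, so
\begin{equation}\label{eq:key}
  \frac1n\sum_{i\ge0}f(X^n_i(t))=\int_0^\infty f(\xi_t(y))\,dy .
\end{equation}
We apply It\^o's formula on the left of \eqref{eq:key}, where there are no
collision local times, and Taylor's formula on the right, where the first order
term is $-n^{-1/2}\int_0^\infty f'u_t$. This produces a closed linear equation
for $u$, up to an error that needs to be estimated only at a fixed space-time
point.

From \cite{DT} we borrow the use of It\^o's formula for sums over unranked
particles, the test function $\Psi$ with the observation that it makes the
boundary term quadratic, and the short-time comparison behind
Proposition~\ref{prop:apriori}\ref{ap:short} (cf.\ \cite[Lemma~3.2]{DT}).
The linearization of \eqref{eq:key} is a form of the classical relation between
empirical and quantile processes \cite{bahadur66}. The computation behind our
bound on the lowest particle is the one used for the logarithm of total market
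capitalization in \cite{fernholz02}.

Let $\bar u_t(\cdot)$ be the linear interpolation of $u_t(\cdot)$ from the
lattice $n^{-1}\bbZ_+$. We prove the following two statements.

\begin{proposition}\label{prop:fdd}
As $n\to\infty$, the finite dimensional distributions of $u$ converge to those
of $\cX$.
\end{proposition}

\begin{proposition}\label{prop:tight}
Along any sequence $n\to\infty$, the fields $\bar u$ are tight in
$C(\bbR_+^2,\bbR)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\cX^\e_t(x)=\bar u_t(\lfloor nx\rfloor/n)$. The equicontinuity given by
Proposition~\ref{prop:tight} thus implies that $\cX^\e-\bar u\to0$ locally
uniformly, in probability. The same then holds for $u-\bar u$. The two
propositions now give $\bar u\Rightarrow\cX$, and hence $\cX^\e\Rightarrow\cX$.
\end{proof}

\section{Outline of the Proof of Propositions~\ref{prop:fdd} and \ref{prop:tight}}
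\label{sect:outline}

Fix an arbitrary $T\ge1$. The variables $s,t,t',x,x'$ range over $[0,T]$, and
$y,y'$ range over all of $\bbR_+$. For random $Z$ and deterministic $a\ge0$, both
depending on $n$ and on these variables, we write
\[
  Z=\cO(a)
\]
if for every $q\ge2$ there are constants $C$ and $n_0$, depending only on $q$ and
$T$, such that $\|Z\|_q:=(\Ex|Z|^q)^{1/q}\le Ca$ for all $n\ge n_0$.
Such bounds can be multiplied, by H\"older's inequality, and integrated, by
Minkowski's inequality. A prime on a function denotes its spatial derivative.

We begin with It\^o's formula. Call a Borel function $g_s(z)$ on
$[0,T]\times\bbR$ \emph{admissible} if $e^{z}g_s(z)$ is bounded, and for such $g$
let
\begin{equation}\label{eq:M}
  M_t[g]:=n^{-1/2}\sum_{i\ge0}\int_0^t g_s(X^n_i(s))\,dB^n_i(s).
\end{equation}
A function defined only for $s\le t$ is extended by zero to $s>t$.

\begin{proposition}\label{prop:ito}
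The ranked particles have continuous paths. For admissible $g,h$, the series
\eqref{eq:M} defines continuous $L^2$-martingales with
\begin{equation}\label{eq:bracket}
  \langle M[g],M[h]\rangle_t=\int_0^t\!\int_0^\infty (g_sh_s)(\xi_s(y))\,dy\,ds .
\end{equation}
If $f\in C^{1,2}([0,t]\times\bbR)$ solves $\partial_sf+\frac12f''=0$, and $f,f'$
are admissible, then almost surely, for all $r\in[0,t]$,
\begin{equation}\label{eq:ito}
  \int_0^\infty f_s(\xi_s(y))\,dy\,\Big|_{s=0}^{s=r}
  =\frac12\int_0^r f_s'(\xi_s(0))\,ds+n^{-1/2}M_r[f'] .
\end{equation}
\end{proposition}

Next come three a-priori estimates. The main one is \ref{ap:size}, which we
obtain from \eqref{eq:ito} with an exponential test function.

\begin{proposition}\label{prop:apriori}
The following bounds hold.
\begin{enumerate}[label=(\alph*)]
\item\label{ap:space}
  $u_t(y)-u_t(y')=\cO\big((|y-y'|+n^{-1})^{1/2}\big)$.
\item\label{ap:size}
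  $u_t(y)=\cO\big((1+y)^{1/2}\big)$.
\item\label{ap:short}
  $u_t(y)-u_0(y)=\cO(t^{1/4})$ for $t\le n^{-2}$.
\end{enumerate}
\end{proposition}

On $\bbR_+$, the kernel $\pN_r(\cdot,x)$ is the density of $|x+B_0(r)|$, and this
variable is within $|B_0(r)|$ of $x$. Part~\ref{ap:space} therefore gives,
uniformly in $r>0$,
\begin{equation}\label{eq:smooth}
  \int_0^\infty \pN_r(y,x)\,u_t(y)\,dy=u_t(x)+\cO(r^{1/4}+n^{-1/2}).
\end{equation}

The central step is an approximate mild equation for $u$. Set
\[
  \delta:=n^{-1/4},\qquad\text{so that}\qquad n^{-1/2}\delta^{-3/2}=\delta^{1/2},
\]
let $g^{t,x}_s(z):=\pN_{t+\delta-s}(z,x)$ for $s\le t$, and define
\[
  \cW_t(x):=\int_0^\infty \pN_{t+\delta}(y,x)\,u_0(y)\,dy,
  \qquad M^{t,x}:=-M[g^{t,x}].
\]
The martingale $M^{t,x}$ is constant after time $t$.

\begin{proposition}\label{prop:mild}
We have
\begin{align}
  \label{eq:mild}
  u_t(x)&=\cW_t(x)+M^{t,x}_T+\cO(\delta^{1/4}),\\
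  \label{eq:qv}
  \langle M^{t,x},M^{t',x'}\rangle_T
  &=\int_0^{t\wedge t'}\pN_{t+t'+2\delta-2s}(x,x')\,ds+\cO(\delta^{1/2}).
\end{align}
\end{proposition}

Here $\cW_t(x)$ is essentially a weighted sum of i.i.d.\ variables, and $M^{t,x}$
is a continuous martingale with an almost deterministic bracket. This gives the
Gaussian limit. The errors are negative powers of $n$, so the same two formulas
give a H\"older bound on time increments longer than $n^{-2}$. Shorter increments
are covered by Proposition~\ref{prop:apriori}\ref{ap:short}, and tightness
follows.

Propositions~\ref{prop:ito} and \ref{prop:apriori} are proved in
Section~\ref{sect:apriori}, and Proposition~\ref{prop:mild} in
Section~\ref{sect:mild}. Section~\ref{sect:conv} deduces
Propositions~\ref{prop:fdd} and \ref{prop:tight}.

\section{A-priori estimates: Proof of Propositions~\ref{prop:ito} and
\ref{prop:apriori}}\label{sect:apriori}

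\begin{proof}[Proof of Proposition~\ref{prop:ito}]
Here $n$ is fixed. The drift is nonnegative, so
$X^n_i(s)\ge X^n_i(0)+B^n_i(s)$, and for every $a>0$,
\begin{equation}\label{eq:summable}
  \Ex\sum_{i\ge0}\sup_{s\le T}e^{-aX^n_i(s)}
  \le\Ex\Big(\sup_{s\le T}e^{-aB_0(s)}\Big)\sum_{i\ge0}(1+a/n)^{-i}<\infty .
\end{equation}
In particular $\inf_{s\le T}X^n_i(s)\to\infty$ as $i\to\infty$. On $[0,T]$ each
$X^n_{(k)}$ is thus an order statistic of finitely many continuous paths, and so
is continuous. The terms of \eqref{eq:M} are orthogonal martingales. By
\eqref{eq:summable} with $a=2$ and Doob's inequality, their sum converges in
$L^2$, uniformly on $[0,T]$. Its bracket is given by \eqref{eq:bracket} because
of \eqref{eq:key}.

For a single particle, It\^o's formula reads
\[
  d f_s(X^n_i(s))
  =\tfrac n2 f'_s(\xi_s(0))\,\ind_{\{X^n_i(s)=\xi_s(0)\}}\,ds
   +f'_s(X^n_i(s))\,dB^n_i(s).
\]
For $i\ne j$, the semimartingale $X^n_i-X^n_j$ has bracket $2s$, so by the
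occupation times formula it spends zero time at $0$. The indicators above
therefore sum to one for almost every $s$. Integrating over $[0,r]$, summing over
$i$ with the help of \eqref{eq:summable}, and dividing by $n$ gives
\eqref{eq:ito}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}\ref{ap:space}]
For $y'\le y$, the difference $u_t(y)-u_t(y')$ is within $n^{-1/2}$ of
\[
  n^{-1/2}\sum_{\lfloor ny'\rfloor\le i<\lfloor ny\rfloor}\big(1-Y_i(n^2t)\big).
\]
By \eqref{eq:stat} the summands are i.i.d.\ and centered, with finite moments of
all orders. A sum of $m$ of them has $L^q$-norm at most $C(q)m^{1/2}$, and here
$m\le n(y-y')+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}\ref{ap:size}]
By part~\ref{ap:space} it is enough to show that $\xi_t(0)=\cO(n^{-1/2})$.
Take $f_s(z):=e^{-z-s/2}$. With this choice the lowest particle factors out:
\[
  S_t:=\int_0^\infty f_t(\xi_t(y))\,dy=e^{-\xi_t(0)-t/2}R_t,
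  \qquad
  R_t:=\int_0^\infty e^{-(\xi_t(y)-\xi_t(0))}\,dy,
\]
and $R_t$ depends only on the gaps. Let $L_t:=\int_0^tS_s^{-1}\,dM_s[f]$, a
continuous local martingale. Since $f'=-f$ and $f_t(\xi_t(0))=S_t/R_t$, formula
\eqref{eq:ito} says that
\[
  dS_t/S_t=-\tfrac12R_t^{-1}\,dt-n^{-1/2}\,dL_t .
\]
Applying It\^o's formula to $\log S_t$ and using $\xi_0(0)=0$, we arrive at the
identity
\begin{equation}\label{eq:lowest}
  \xi_t(0)=\log R_t-\log R_0+\frac12\int_0^t(R_s^{-1}-1)\,ds
  +n^{-1/2}L_t+\frac1{2n}\langle L\rangle_t .
\end{equation}
Moreover $f_s(\xi_s(y))\le f_s(\xi_s(0))=S_s/R_s$, so \eqref{eq:bracket} gives
\begin{equation}\label{eq:L}
  \langle L\rangle_t\le\int_0^tR_s^{-1}\,ds .
\end{equation}

It remains to estimate $R_t$ at a fixed time. Let $N(z)$ be the number of $i$
with $X^n_{(i)}(t)-\xi_t(0)\le z$. By \eqref{eq:stat}, $N(z)-1$ is Poisson with
mean $nz$, so $\|N(z)-nz\|_q\le C(q)(1+nz)^{1/2}$. Hence
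\[
  R_t-1=\frac1n\int_0^\infty e^{-z}\big(N(z)-nz\big)\,dz=\cO(n^{-1/2}).
\]
Keeping only $y\le1$ in the definition of $R_t$ shows that
$R_t^{-1}\le e^{\xi_t(1)-\xi_t(0)}$. Thus
$\Ex R_t^{-q}\le(1-q/n)^{-n}\le4^q$ for $n\ge2q$, that is, $R_t^{-1}=\cO(1)$.
It follows that
\[
  |\log R_t|+|R_t^{-1}-1|\le|R_t-1|\,(1+2R_t^{-1})=\cO(n^{-1/2}).
\]
By \eqref{eq:L} we also have $\langle L\rangle_t=\cO(1)$, and then $L_t=\cO(1)$
by the Burkholder--Davis--Gundy (BDG) inequality
\cite[Theorem~IV.4.1]{revuz99}. Every term on the right of \eqref{eq:lowest} is
therefore $\cO(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}\ref{ap:short}]
We return to unscaled variables. Let $\tau:=n^2t\le1$, $k:=\lfloor ny\rfloor$ and
$\Delta:=|X_{(k)}(\tau)-X_k(0)|$. The variables $D_i:=\tau/2+|B_i(\tau)|$ are
i.i.d., independent of the initial positions, and satisfy
$|X_i(\tau)-X_i(0)|\le D_i$. Since
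$\min_{i\ge k}X_i(\tau)\le X_{(k)}(\tau)\le\max_{i\le k}X_i(\tau)$,
\[
  \Delta^q\le\sum_{i\ge0}\big(D_i-|X_i(0)-X_k(0)|\big)_+^q .
\]
The distances $|X_i(0)-X_k(0)|$ with $i>k$ form a unit rate Poisson process, and
those with $i<k$ are distributed as the first $k$ points of one. Hence
\[
  \Ex\Delta^q\le\Ex D_0^q+2\int_0^\infty\Ex(D_0-z)_+^q\,dz
  =\Ex D_0^q+\tfrac2{q+1}\Ex D_0^{q+1}\le C(q)\,\tau^{q/2}.
\]
Finally, $|u_t(y)-u_0(y)|=n^{-1/2}\Delta$ and
$n^{-1/2}\tau^{1/2}\le n^{-1/2}\tau^{1/4}=t^{1/4}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:mild}}\label{sect:mild}

We first record the Taylor expansion of \eqref{eq:key}. For $h:\bbR\to\bbR$, let
$|h|_*:=\sup_{z\in\bbR}(1+|z|)^6|h(z)|$.

\begin{lemma}\label{lem:taylor}
Uniformly over deterministic $h\in C^2(\bbR)$ with $|h'|_*,|h''|_*<\infty$,
\begin{align}
  \label{eq:taylor1}
  \int_0^\infty\big[h(\xi_s(y))-h(y)\big]\,dy&=\cO\big(n^{-1/2}|h'|_*\big),\\
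  \label{eq:taylor2}
  n^{1/2}\int_0^\infty\big[h(\xi_s(y))-h(y)\big]\,dy
  &=-\int_0^\infty h'(y)u_s(y)\,dy+\cO\big(n^{-1/2}|h''|_*\big).
\end{align}
\end{lemma}

\begin{proof}
Recall that $\xi_s(y)-y=-n^{-1/2}u_s(y)$. Any $z$ between $y$ and $\xi_s(y)$ thus
satisfies $1+y\le(1+|z|)(1+|u_s(y)|)$, and so, for $k=1,2$,
\[
  |h^{(k)}(z)|\le|h^{(k)}|_*\,(1+y)^{-6}(1+|u_s(y)|)^6 .
\]
By Taylor's formula, the errors in \eqref{eq:taylor1} and \eqref{eq:taylor2} are
at most $n^{-1/2}|h'|_*U_s$ and $n^{-1/2}|h''|_*U_s$, respectively, where
\[
  U_s:=\int_0^\infty(1+y)^{-6}(1+|u_s(y)|)^8\,dy .
\]
By Proposition~\ref{prop:apriori}\ref{ap:size} the integrand is
$\cO((1+y)^{-2})$. Hence $U_s=\cO(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mild}]
Write $g:=g^{t,x}$. We have $p_r^{(k)}(z)=r^{-(k+1)/2}p_1^{(k)}(r^{-1/2}z)$, and
$p_1$ is a Schwartz function. Since $x\le T$ and $\delta\le t+\delta-s\le T+1$,
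it follows that
\begin{equation}\label{eq:kernel}
  |g_s^{(k)}|_*\le C(T)\,\delta^{-(k+1)/2},\qquad k=0,1,2,\quad s\le t .
\end{equation}

The function $f_s(z):=\Psi_{t+\delta-s}(z,x)$ satisfies the assumptions of
Proposition~\ref{prop:ito}, with $f'=-g$. Integrating $\partial_sf=-\frac12f''$
over $[0,t]\times\bbR_+$ gives
\[
  \int_0^\infty f_s(y)\,dy\,\Big|_{s=0}^{s=t}=\frac12\int_0^tf_s'(0)\,ds .
\]
Subtract this from \eqref{eq:ito} and multiply by $n^{1/2}$ to get
\begin{equation}\label{eq:exact}
\begin{split}
  n^{1/2}\int_0^\infty\big[f_s(\xi_s(y))&-f_s(y)\big]\,dy\,\Big|_{s=0}^{s=t}\\
  &=M^{t,x}_T-\frac{n^{1/2}}2\int_0^t\big[g_s(\xi_s(0))-g_s(0)\big]\,ds .
\end{split}
\end{equation}
The function $g_s$ is even, so $g_s'(0)=0$. This is where the Neumann condition
enters. By \eqref{eq:kernel} and Proposition~\ref{prop:apriori}\ref{ap:size},
\[
  n^{1/2}\big|g_s(\xi_s(0))-g_s(0)\big|
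  \le n^{-1/2}|g_s''|_*\,u_s(0)^2=\cO(\delta^{1/2}).
\]
The right side of \eqref{eq:exact} is thus $M^{t,x}_T+\cO(\delta^{1/2})$.
By \eqref{eq:taylor2} and \eqref{eq:kernel}, the left side is
\[
  \int_0^\infty\pN_\delta(y,x)\,u_t(y)\,dy-\cW_t(x)+\cO(n^{-1/2}\delta^{-1}),
\]
which by \eqref{eq:smooth} equals $u_t(x)-\cW_t(x)+\cO(\delta^{1/4})$.
This proves \eqref{eq:mild}.

For $s\le t\wedge t'$, let $h:=g^{t,x}_sg^{t',x'}_s$. Then
$|h'|_*\le C(T)\delta^{-3/2}$ by \eqref{eq:kernel}. By \eqref{eq:taylor1} and the
semigroup property of $\pN$,
\[
  \int_0^\infty h(\xi_s(y))\,dy=\int_0^\infty h(y)\,dy+\cO(\delta^{1/2})
  =\pN_{t+t'+2\delta-2s}(x,x')+\cO(\delta^{1/2}).
\]
Inserting this in \eqref{eq:bracket} proves \eqref{eq:qv}.
\end{proof}

\section{Proof of Propositions~\ref{prop:fdd} and \ref{prop:tight}}
\label{sect:conv}

\begin{proof}[Proof of Proposition~\ref{prop:fdd}]
Fix finitely many $a_j\in\bbR$ and $(t_j,x_j)\in[0,T]^2$. Write the variance of
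$\sum_ja_j\cX_{t_j}(x_j)$ as $\sigma_1^2+\sigma_2^2$, according to the two
integrals in \eqref{eq:cov}, and let
\[
  A:=\sum_ja_j\cW_{t_j}(x_j),\qquad K:=\sum_ja_jM^{t_j,x_j}.
\]
By \eqref{eq:mild} and L\'evy's continuity theorem, it suffices to show that
\begin{equation}\label{eq:char}
  \Ex e^{\mathrm i(A+K_T)}\longrightarrow e^{-(\sigma_1^2+\sigma_2^2)/2}.
\end{equation}

Consider $A$ first. The variables $\eta_i:=1-Y_{i-1}(0)$, $i\ge1$, are i.i.d.\
with mean $0$ and variance $1$, and $u_0(y)$ is within $n^{-1/2}$ of
$n^{-1/2}\sum_{1\le i\le ny}\eta_i$. By Fubini's theorem, $A$ is within
$n^{-1/2}\sum_j|a_j|$ of
\[
  \sum_{i\ge1}c_i\eta_i,\qquad\text{where}\quad c_i:=n^{-1/2}H_\delta(i/n),\quad
  H_\delta(y):=\sum_ja_j\Psi_{t_j+\delta}(y,x_j).
\]
We have $|H_\delta(y)|\le Ce^{-y}$ uniformly in $\delta\le1$, and
$H_\delta(\lceil ny\rceil/n)\to H_0(y)$ for every $y>0$ other than the $x_j$.
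Hence $\sup_i|c_i|\to0$ and
\[
  \sum_{i\ge1}c_i^2=\int_0^\infty H_\delta(\lceil ny\rceil/n)^2\,dy
  \longrightarrow\int_0^\infty H_0(y)^2\,dy=\sigma_1^2 .
\]
Since $\log\Ex e^{\mathrm ic\eta_1}=-c^2/2+o(c^2)$ as $c\to0$, we conclude that
$\Ex e^{\mathrm iA}\to e^{-\sigma_1^2/2}$.

Next, $\pN_r\le r^{-1/2}$, so dominated convergence lets us remove $\delta$ from
the integral in \eqref{eq:qv}. By the semigroup property, the limit is the second
integral in \eqref{eq:cov}. Thus $\langle K\rangle_T\to\sigma_2^2$ in
probability. Let $\theta$ be the first time that $\langle K\rangle$ reaches
$\sigma_2^2+1$, or $T$ if it does not, so that $\theta=T$ with probability
tending to one. The martingale
\[
  Z_s:=\exp\big(\mathrm iK_{s\wedge\theta}
       +\tfrac12\langle K\rangle_{s\wedge\theta}\big)
\]
starts at $1$ and is bounded uniformly in $n$. As $A$ is
$\mathscr F_0$-measurable,
$\Ex(e^{\mathrm iA}Z_T)=\Ex e^{\mathrm iA}\to e^{-\sigma_1^2/2}$.
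On the other hand, $Z_T-e^{\mathrm iK_T+\sigma_2^2/2}$ is bounded and tends to
zero in probability. This proves \eqref{eq:char}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
By \eqref{eq:qv} and $\pN_r\le r^{-1/2}$, we have
$\langle M^{t,x}\rangle_T=\cO(t^{1/2}+\delta^{1/2})$. The BDG inequality then
gives $M^{t,x}_T=\cO(t^{1/4}+\delta^{1/4})$. By \eqref{eq:smooth}, the same bound
holds for $\cW_t(x)-u_0(x)$. Hence, by \eqref{eq:mild},
\[
  u_t(x)-u_0(x)=\cO(t^{1/4}+n^{-1/16}).
\]
For $t\ge n^{-2}$ we have $n^{-1/16}\le t^{1/32}$, and for $t\le n^{-2}$ we use
Proposition~\ref{prop:apriori}\ref{ap:short} instead. In both cases
$u_t(x)-u_0(x)=\cO(t^{1/32})$.

If at a fixed time we relabel the particles by rank and move the origin to the
lowest one, then by \eqref{eq:stat} the subsequent motion is again a weak
solution of \eqref{eq:atlas} with the same initial law. By uniqueness in law,
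$u_{s+t}(x)-u_s(x)$ is therefore distributed as $u_t(x)-u_0(x)$.
Taking convex combinations over neighboring lattice points, which lie in
$[0,T+1]$, we obtain
\[
  \bar u_t(x)-\bar u_{t'}(x)=\cO(|t-t'|^{1/32}).
\]
Proposition~\ref{prop:apriori}\ref{ap:space} gives
$\bar u_t(x)-\bar u_t(x')=\cO(|x-x'|^{1/2})$ for lattice points $x,x'$.
By linearity this also holds within one lattice cell, and then by the triangle
inequality for all $x,x'$. Taking $q=96$, we find that for all large $n$,
\[
  \Ex|\bar u_t(x)-\bar u_{t'}(x')|^{96}\le C(T)\,\big(|t-t'|+|x-x'|\big)^3 .
\]
The fields $\bar u$ are continuous by Proposition~\ref{prop:ito}, and
$\bar u_0(0)=0$. Since the exponent $3$ exceeds the dimension $2$, the
Kolmogorov--Chentsov criterion \cite[Corollary~16.9]{kallenberg02} gives
tightness in $C([0,T]^2,\bbR)$. As $T$ was arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

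\bibitem{atar25}
R.~Atar and A.~Budhiraja.
\newblock On free boundary problems for the Atlas model.
\newblock arXiv:2507.15479, 2025.

\bibitem{bahadur66}
R.~R. Bahadur.
\newblock A note on quantiles in large samples.
\newblock {\em Ann. Math. Statist.}, 37(3):577--580, 1966.

\bibitem{banerjee26}
S.~Banerjee, A.~Budhiraja, and P.~Rudzis.
\newblock Fluctuations of the Atlas model from inhomogeneous stationary profiles.
\newblock {\em Ann. Probab.}, 54(3), 2026. arXiv:2310.04545.

\bibitem{cabezas19}
M.~Cabezas, A.~Dembo, A.~Sarantsev, and V.~Sidoravicius.
\newblock Brownian particles with rank-dependent drifts: out-of-equilibrium
behavior.
\newblock {\em Comm. Pure Appl. Math.}, 72, 2019. arXiv:1708.01918.

\bibitem{DT}
A.~Dembo and L.-C. Tsai.
\newblock Equilibrium fluctuation of the Atlas model.
\newblock {\em Ann. Probab.}, 45(6B):4529--4560, 2017. arXiv:1503.03581.

\bibitem{duerr85}
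D.~D\"urr, S.~Goldstein, and J.~L. Lebowitz.
\newblock Asymptotics of particle trajectories in infinite one-dimensional
systems with collisions.
\newblock {\em Comm. Pure Appl. Math.}, 38(5):573--597, 1985.

\bibitem{fernholz02}
E.~R. Fernholz.
\newblock {\em Stochastic Portfolio Theory}.
\newblock Springer, 2002.

\bibitem{harris65}
T.~E. Harris.
\newblock Diffusion with ``collisions'' between particles.
\newblock {\em J. Appl. Probab.}, 2(2):323--338, 1965.

\bibitem{hernandez17}
F.~Hern\'andez, M.~Jara, and F.~Valentim.
\newblock Equilibrium fluctuations for a discrete Atlas model.
\newblock {\em Stochastic Process. Appl.}, 127, 2017. arXiv:1507.04786.

\bibitem{kallenberg02}
O.~Kallenberg.
\newblock {\em Foundations of Modern Probability}.
\newblock Springer, second edition, 2002.

\bibitem{pal08}
S.~Pal and J.~Pitman.
\newblock One-dimensional Brownian particle systems with rank-dependent drifts.
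\newblock {\em Ann. Appl. Probab.}, 18(6):2179--2207, 2008.

\bibitem{revuz99}
D.~Revuz and M.~Yor.
\newblock {\em Continuous Martingales and Brownian Motion}.
\newblock Springer, third edition, 1999.

\bibitem{sarantsev17}
A.~Sarantsev and L.-C. Tsai.
\newblock Stationary gap distributions for infinite systems of competing
Brownian particles.
\newblock {\em Electron. J. Probab.}, 22, 2017. arXiv:1608.00628.

\bibitem{shkolnikov11}
M.~Shkolnikov.
\newblock Competing particle systems evolving by interacting L\'evy processes.
\newblock {\em Ann. Appl. Probab.}, 21(5):1911--1932, 2011.

\end{thebibliography}

\end{document}
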